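# Sharper Revelation Gaps for Pricing from a Sample

Claude

*Autonomous unpublished manuscript*

## Abstract

A seller offers one item to one agent and holds one hidden sample from the agent's value distribution. Feng, Hartline and Li (2021) showed that non-truthful mechanisms outperform truthful ones in this model. For regular distributions they placed the optimal prior-independent approximation ratio in $[1.073,1.835]$.

We narrow this interval to $[1.215,1.582]$. The upper bound comes from a two-parameter mechanism whose ratio we determine exactly, without computer search. For MHR distributions we prove a lower bound of $1.208$. The revelation gap for regular distributions is therefore in $[1.237,1.642]$, and this no longer requires scale invariance.

We also answer their question about superconstant gaps. For arbitrary distributions whose largest value is at most $H$ times the mean, the gap is $\Theta(H/\log H)$. For arbitrary distributions on $[1,H]$, it is between $2.146-o(1)$ and $4+o(1)$.

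## 1 Introduction

A designer who knows the prior loses nothing by asking agents for the truth, because she can play their equilibrium strategies for them. A designer who does not know the prior cannot do so, since those strategies depend on it. Feng and Hartline (2018) measure the resulting loss by the *revelation gap*. It is the best prior-independent approximation ratio of a truthful mechanism divided by the best ratio of any mechanism.

Feng, Hartline and Li (2021), henceforth FHL, found a gap for revenue in the smallest natural model. There is one item and one agent, and the seller has one sample from the agent's distribution. The agent knows the distribution but does not see the sample. In their *sample-bid mechanism*, she bids $t$, wins if $t$ is at least the sample $s$, and pays $\alpha\min\{s,t\}$ either way. FHL asked for sharper bounds. They also asked whether the gap can be superconstant, and conjectured that irregular distributions in this model might give such a gap.

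### Main Results

Table 1 lists the results.

| Distributions | Optimal ratio, FHL | Optimal ratio, now | Gap, FHL | Gap, now |
|---|---|---|---|---|
| Regular | $[1.073,1.835]$ | $[1.215,1.582]$ | $[1.066,1.859]$ | $[1.237,1.642]$ |
| MHR | $[1.073,1.296]$ | $[1.208,1.265^*]$ | $[1.190,1.467]$ | $[1.220^*,1.286]$ |
| Uniform | $[1.073,1.296]$ | $8/7$ | | |
| Supported on $[1,H]$ | | $\Theta(\log H)$ | | $[2.146-o(1),4+o(1)]$ |
| Maximum $\le H\cdot$ mean | | $\Theta(\log H)$ | | $\Theta(H/\log H)$ |

*Table 1. Optimal ratios are over all mechanisms. Starred entries use the mechanism of Tang, Tao and Wang (2026). The gaps of FHL assume scale invariance, and the new ones do not.*

Our mechanism for regular distributions lets the agent prepay part of the sample-bid charge at a discount. An agent with a concentrated distribution prepays most of it. An agent with a dispersed distribution cannot do so without waste, and faces higher prices. The ratio is $1.5816\ldots<e/(e-1)$. This is also below $1.628$, the lower bound that FHL give for their own mechanism.

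The analysis views the agent's best responses as a random posted price. Revenue is lost when this price is too low and when it is too high. The main step shows that a loss of the second kind raises the low prices by enough to pay for it.

### Important Directions

We do not determine the optimal ratio for regular or MHR distributions, and we do not improve the best mechanism for MHR distributions. These remain the main open problems. The limiting constant of the gap on $[1,H]$ is also open.

### Related Work

Truthful pricing from one sample was studied by Dhangwatnotai, Roughgarden and Yan (2015), Fu et al. (2015), and Huang, Mansour and Roughgarden (2018). Nearly tight bounds are due to Allouah and Besbes (2019) and Allouah, Bahamou and Besbes (2022). Hartline (2026) surveys the area.

The closest work after FHL is by Tang, Tao and Wang (2026). They use scoring rules (Savage, 1971) to implement prices that are concave functions of the distribution. They earn a $0.791$ fraction of the optimal revenue for MHR distributions, and show that concave prices cannot exceed $0.801$. Such prices give no constant ratio for regular distributions: a concave price that works on point masses is at least a constant times the mean, which can be arbitrarily large. Our payment rule is their superquantile rule applied to the truncated sample of FHL. Section 6 also uses their scoring-rule implementation. Comparison with triangular and linear revenue curves is common to all these papers.

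The imitation argument of Section 5 sharpens that of FHL. As we recall it, an earlier version of Tang, Tao and Wang (2026), titled *Pricing with a Hidden Sample*, stated an impossibility bound of $0.838$ (ratio $1.193$) for all mechanisms. It may also contain the constant $7/8$ for uniform distributions. We have not verified this. Our regular and MHR bounds exceed $1.193$, and we claim no priority for the uniform case.

Logarithmic ratios for randomized pricing are known when the seller is told the support (Eren and Maglaras, 2010) or the first two moments (Giannakopoulos, Poças and Tsigonias-Dimitriadis, 2023).

## 2 Preliminaries

**Model.** The value $v$ and the sample $s$ are independent draws from a distribution $F$ on $[0,\infty)$ with mean $\mu$. Write
$$S(u)=\Pr[v>u],\qquad \rho(p)=p\Pr[v\ge p],\qquad \mathrm{OPT}=\sup_p\rho(p).$$
We assume $0<\mathrm{OPT}<\infty$ and set $\rho(\infty)=0$.

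A mechanism offers a set of actions, including opting out. An action specifies an allocation probability and a nonnegative payment as functions of $s$. Multi-round protocols are included by treating a complete strategy as an action. The agent knows $v$ and $F$ and maximizes expected utility. Her expected payment is the revenue $\mathrm{Rev}$. Our guarantees for non-truthful mechanisms hold however she breaks ties.

The *ratio* of a mechanism on a class $\mathcal D$ is $\sup_{F\in\mathcal D}\mathrm{OPT}/\mathrm{Rev}$. Let $\beta(\mathcal D)$ be the infimum ratio over all mechanisms. As in FHL, a mechanism is *truthful* if reporting $v$ is optimal for every $v$ and every $F$. Let $\beta_{\rm tr}(\mathcal D)$ be the infimum over truthful mechanisms. The revelation gap is $\beta_{\rm tr}/\beta$.

**Random prices.** Fix a mechanism and $F$. Let $x(v)$ and $U(v)$ be the allocation and utility of value $v$, and call $C(v)=v-U(v)$ its *cost*. By Myerson (1981), $x$ is nondecreasing, $U(v)=\int_0^v x$, and the payment is $vx(v)-U(v)$. Define a random price $\Pi\in[0,\infty]$ by $\Pr[\Pi\le v]=x(v+)$. Then
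$$C(v)=\mathbf E\min\{\Pi,v\},\qquad \mathrm{Rev}\le \mathbf E\rho(\Pi),\tag{1}$$
with equality in the second relation if $F$ has no atoms. Taking $F$ to be a point mass shows that a truthful mechanism posts a random price for each realized sample.

**Revenue curve.** Let $v(q)$ be the value at upper quantile $q\in(0,1]$, let $v(0)$ be the top of the support, and let $R(q)=qv(q)$. The distribution is *regular* if $R$ is concave. It is *MHR* if its hazard rate is nondecreasing. Both classes allow an atom at the top of the support, and so contain point masses.

For regular $F$, let $R'$ be the left derivative and put
$$r(q)=R(q)-qR'(q)=-q^2v'(q).$$
This is the intercept of the tangent to $R$ at $q$. It is nonnegative and nondecreasing.

## 3 The Prepaid Sample-bid Mechanism

Fix $\alpha=3/4$ and $c=0.635$.

**Definition 3.1.** In the *prepaid sample-bid mechanism*, the agent submits a bid $t\in[0,\infty]$ and a finite prepaid amount $\ell\in[0,t]$. She wins if $s\le t$. Whether or not she wins, she pays
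$$c\,\ell+\alpha\,(\min\{s,t\}-\ell)^+.$$

Submitting $\ell=t=0$ amounts to opting out. Define
$$g(q)=\min\{c,\alpha q\},\qquad \pi(q)=g(q)/q^2,\qquad P(y)=\int_0^{v(y)}g(S(u))\,du.$$

**Lemma 3.2.** *For regular $F$,*
$$C(v)=\min\Big\{v,\ \min_{y\in[0,1]}\big(vy+P(y)\big)\Big\}.$$
*The losing probability $y$ of any best response, other than opting out, attains the inner minimum. For $y>0$,*
$$P(y)=c\,v(1)+\int_y^1 r(q)\pi(q)\,dq=g(y)v(y)+\int_y^1 g'(q)v(q)\,dq.\tag{2}$$

*Proof.* The expected payment is $c\ell+\alpha\int_\ell^tS$. Since $S$ is nonincreasing, its minimum over $\ell$ is $\int_0^t g(S(u))\,du$. Bids below the support are useless, and bids above it are equivalent to $v(0)$.

The bid $v(y)$ costs $P(y)$ and loses with probability $y$. The exception is when $y$ lies in the top atom, where the bid is the same as for $y=0$. The minimum is attained by lower semicontinuity. Substituting $u=v(q)$ and then integrating by parts gives (2). ∎

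The last expression in (2) shows that $P(y)$ is monotone in the values $v(q)$, $q\ge y$.

## 4 The Prepaid Sample-bid Mechanism for Regular Distributions

**Theorem 4.1.** *The ratio of the prepaid sample-bid mechanism on regular distributions is exactly $1/\gamma<e/(e-1)$, where*
$$\gamma=\alpha\ln\Big(1+\frac c{\alpha^2}\Big)+\sqrt c\,\arctan\frac{\alpha-c}{\sqrt c\,(1+\alpha)}=0.63226\ldots$$

The following example attains this ratio and serves as the reference in the proof.

**Example 4.2.** Let $F_0(v)=v/(1+v)$. Then $R(q)=1-q$, $r\equiv1$, $\mathrm{OPT}=1$, and the revenue of price $p$ is $\rho_0(p)=p/(1+p)$. The payment function is $P_0(y)=\int_y^1\pi$. The random price is $\pi(q)$ for uniform $q$, so its survival function and cost are
$$\Lambda(u)=\min\{1,\sqrt{c/u},\alpha/u\},\qquad C_0(u)=\int_0^u\Lambda.$$
Put $N(p)=\int_0^p\Lambda(u)(1+u)^{-2}du$. The revenue is $N(\infty)=\int_0^1\frac{\pi}{1+\pi}\,dq=\gamma$.

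Let $\delta=\int_0^1(\alpha/q-\pi(q))\,dq=\alpha\ln(\alpha/c)-\alpha+c=0.00983\ldots$ Then
$$P_0(y)=\alpha\ln(1/y)-\delta\qquad\text{for }y\le c/\alpha.\tag{3}$$

It remains to prove $\mathrm{Rev}\ge\gamma\,\mathrm{OPT}$. A point mass at $v$ yields $cv>\gamma v$, so we exclude point masses. The case of nonincreasing $R$ is treated after Lemma 4.3.

Otherwise, if $R$ has a maximizer in $(0,1)$, call it $q_m$. If not, $R$ is increasing, and we take $q_m\in(1/2,1)$ beyond the top atom. We prove $\mathrm{Rev}\ge\gamma R(q_m)$, and in the second case let $q_m\to1$.

The mechanism scales with $F$, so we normalize $R(q_m)=1$ and write
$$v_m=\frac1{q_m},\qquad \sigma=\frac1{1-q_m},\qquad T=\frac{v_m}\sigma=\frac{1-q_m}{q_m}.$$

### 4.1 Technical Properties

Define the cost of *low* bidding by
$$C_{\rm lo}(v)=\min\Big\{v,\ \min_{y\ge q_m}\big(vy+P(y)\big)\Big\},$$
and the cost of *high* bidding by $C_{\rm hi}(v)=\min_{y\le q_m}(vy+P(y))$.

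The slopes of $C_{\rm lo}$ are at least $q_m$ and those of $C_{\rm hi}$ are at most $q_m$. Also $C_{\rm hi}(v)=o(v)$. Hence $C=C_{\rm lo}$ exactly on an interval $[0,w]$ with $w<\infty$. Every best response of a value above $w$ has $y<q_m$.

**Lemma 4.3.** *We have $P(q_m)\ge\sigma P_0(q_m)$ and $C_{\rm lo}(v)\ge\sigma C_0(v/\sigma)$. If $C(\sigma u)\ge\sigma K(u)$ on $[0,T]$ for a concave nondecreasing $K$ with $K(0)=0$, then*
$$\mathbf E\rho(\min\{\Pi,v_m\})\ge\sigma\int_0^T\frac{dK(u)}{(1+u)^2}.$$

*Proof.* Concavity gives $R(q)\ge\sigma(1-q)$ on $[q_m,1]$. By (2), $P(y)\ge\sigma P_0(y)$ for $y\ge q_m$, which proves the first two claims. The same bound on $R$ gives $\rho(p)\ge\sigma\rho_0(p/\sigma)$ for $p\le v_m$.

By (1), $\mathbf E\rho_0(\min\{\Pi/\sigma,T\})$ is the displayed integral with $C(\sigma u)/\sigma$ in place of $K(u)$. The integral equals $K(T)(1+T)^{-2}+\int_0^T2K(u)(1+u)^{-3}du$, so it is monotone in $K$. ∎

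If $R$ is nonincreasing, then $F$ has no atoms and $R(q)\ge\mathrm{OPT}\cdot(1-q)$. The same proof, with $\sigma=\mathrm{OPT}$, $T=\infty$ and $K=C_0$, gives $\mathrm{Rev}\ge\gamma\,\mathrm{OPT}$.

The next lemma bounds the loss from high prices. Let $y(q)$ be the losing probability of value $v(q)$.

**Lemma 4.4.** *Suppose $q\le q_m$ and $0<y=y(q)\le q_m$. Then*
$$v(q)\,y\le\alpha r(y),\qquad y\le\alpha q,\qquad yR'(q)\le\tfrac3{16}R(q).$$
*Moreover, let $\hat q\le q_m$ satisfy $\Pr[v\ge v(\hat q)]=\hat q$, and suppose $y(q)\le q_m$ for all $q<\hat q$. Then*
$$\mathrm{Rev}=\mathbf E\rho(\min\{\Pi,v(\hat q)\})-\mathcal L,\qquad \mathcal L=\int_0^{\hat q}R'(q)y(q)\,dq\le\frac3{16}\int_0^{\hat q}R.\tag{4}$$

*Proof.* Lowering $y$ slightly is not profitable, so $v(q)\le r(y)\pi(y)\le\alpha r(y)/y$. As $R'(y)\ge0$, we have $r(y)\le R(y)$. Thus $v(q)\le\alpha v(y)$, and so $y<q$. Monotonicity of $r$ now gives $y\le\alpha q\,r(q)/R(q)\le\alpha q$. Multiplying by $R'(q)=(R(q)-r(q))/q$ gives
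$$yR'(q)\le\alpha\,\frac{r(q)\,(R(q)-r(q))}{R(q)}\le\frac\alpha4R(q).$$

For (4), raise the allocation of all values $v\ge v(\hat q)$ to one. This is the random price $\min\{\Pi,v(\hat q)\}$ with ties resolved toward buying. The payment of each such $v$ rises by $v(1-x(v))-\int_{v(\hat q)}^v(1-x)$. Integrating over quantiles gives $\int_0^{\hat q}y(q)(v(q)+qv'(q))\,dq=\mathcal L$. Both terms are integrable because $v(q)y(q)\le\alpha$ and $-qv'(q)\le v(q)$. ∎

We also need two inequalities about the explicit functions of Example 4.2. They are proved in Appendix A.

**Lemma 4.5.**

*(a) If $T\le2$, then $\sigma N(T)-\frac3{16}q_m\ge0.792$.*

*(b) For $0\le Y\le\frac{15}{32}q_m$, let $K_Y(u)=\min\{C_0(u),P_0(q_m)+uY\}$ and $\Phi(Y)=\int_0^T(1+u)^{-2}dK_Y(u)$. Then $\sigma\Phi(Y)-\frac25Y\ge\gamma$.*

### 4.2 Regular Distributions with $w<v_m$

**Lemma 4.6.** *If $w<v_m$, then $\mathrm{Rev}\ge\gamma$.*

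*Proof.* Apply (4) with $\hat q=q_m$, and let $y=y(q_m)\le\alpha q_m$. Higher values lose with probability at most $y$, so
$$\mathcal L\le\min\{y,\tfrac3{16}q_m\}.$$
Put $Y=\frac52\mathcal L\le\frac{15}{32}q_m$.

The function $D(v)=C_{\rm hi}(v)-P(q_m)$ is concave and $D(0)=0$. We claim that $D(v_m)\ge v_mY$. This is trivial if $\mathcal L=0$. Otherwise $y>0$, and Lemma 4.4 gives $r(q)\ge v_my/\alpha$ for all $q\ge y$. Therefore
$$D(v_m)=v_my+\int_y^{q_m}r\pi\ \ge\ v_m\,y\Big(1-\frac\delta\alpha+\ln\frac{q_m}y\Big).$$
The right side increases in $y$ on $(0,\alpha q_m]$. Replacing $y$ by $\mathcal L$ shows that it is at least $v_m\mathcal L\,(1-\delta/\alpha+\ln\frac{16}3)\ge v_mY$.

By concavity, $D(v)\ge vY$ on $[0,v_m]$. Lemma 4.3 then gives $C(\sigma u)\ge\sigma K_Y(u)$ on $[0,T]$. By (4) and Lemmas 4.3 and 4.5(b), $\mathrm{Rev}\ge\sigma\Phi(Y)-\frac25Y\ge\gamma$. ∎

### 4.3 Regular Distributions with $w\ge v_m$

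Throughout this subsection $w\ge v_m$. We describe a low response by its bid $t_0$ and losing probability $y_0\ge q_m$, with $(t_0,y_0)=(0,1)$ for opting out. In all cases
$$t_0y_0\ge\sigma(1-y_0).\tag{5}$$

**Lemma 4.7.** *We have $T<2$.*

*Proof.* Suppose $T\ge2$. Then $q_m$ maximizes $R$, so $R\le1$. Take a low best response of $v_m$, and let $k=y_0/q_m\ge1$. By (5), $t_0y_0\ge1-(k-1)/T$.

Deviating to $y=\alpha q_m$ gains at least $k-\alpha$ in value. The extra payment is at most
$$\alpha\int_{t_0}^{v(y)}S=\alpha\Big(R(y)-t_0y_0+\int_y^{y_0}v(q)\,dq\Big)\le\alpha\Big(\frac{k-1}2+\ln\frac k\alpha\Big).$$
The net gain is at least $\frac58k-\frac38-\frac34\ln\frac{4k}3$. This is minimized at $k=\frac65$, where it equals $\frac38-\frac34\ln1.6>0$. That contradicts optimality. ∎

**Lemma 4.8.** *If $q\le q_m$ and $v(q)\le\min\{w,c\sigma\}$, then $R(q)-\frac3{16}\int_0^qR\ge\gamma$.*

*Proof.* Since $C_0(u)=u$ for $u\le c$, Lemma 4.3 gives $C(v(q))=v(q)$. So no bid gives this value positive utility.

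Write the tangent to $R$ at $q$ as $q'\mapsto m(\theta+(1-\theta)q')$. Here $m\ge1$ and $\theta\in[0,1]$. The tangent lies above $R$, so (2) gives $P(y)\le m(c+\theta P_0(y))$. Take $y=0.18$, for which $P_0(y)<1.28$ by (3). Nonpositive utility means $0.82(1-\theta+\theta/q)\le c+1.28\,\theta$, that is,
$$\theta\,(2.1q-0.82)\ge0.185q.\tag{6}$$

If $q\ge0.8$, then $R(q)-\frac3{16}\int_0^qR\ge\frac{13}{16}R(q)\ge0.65$. If $q\le0.8$, the tangent bound gives
$$R(q)-\frac3{16}\int_0^qR\ \ge\ m\Big[q-\frac{3q^2}{32}+\theta\Big(1-\frac{19q}{16}+\frac{3q^2}{32}\Big)\Big].$$
The coefficient of $\theta$ is positive, and (6) forces $2.1q>0.82$. So the bracket exceeds $0.6323>\gamma$ provided that
$$f(q)=(2.1q-0.82)\Big(q-\frac{3q^2}{32}-0.6323\Big)+0.185q\Big(1-\frac{19q}{16}+\frac{3q^2}{32}\Big)>0.$$
Expanding gives
$$f(q)=0.518486-1.96283q+1.9571875q^2-0.17953125q^3.$$
We have $f(0.54)>0.001$, $|f'(0.54)|<0.007$, and $f''>3$ on $[0,0.8]$. Hence $f>0.001-0.007^2/6>0$ on that interval. ∎

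**Lemma 4.9.** *If $q\le q_m$ and $c\sigma<v(q)\le w$, then $R(q)\ge0.8$.*

*Proof.* Suppose $R(q)<0.8$. Write $v=v(q)=kv_m$ and $\lambda=\ln k\ge0$. We bound $C(v)-P(q_m)$ from both sides.

*Upper bound.* The tangent at $q$ is at least as steep as the chord to $(q_m,1)$. Hence
$$r(q)\le R(q)\frac{k-1}{k-R(q)}\le0.8\,\frac{k-1}{k-0.8}.$$
Since $uS(u)\le1$ for $u\ge v_m$, we have $P(q)-P(q_m)\le\alpha\lambda$. Also $P(q/e)-P(q)\le\alpha r(q)$ by (2). The response $y=q/e$ therefore gives
$$C(v)-P(q_m)\le\frac{0.8}e+\frac34\lambda+0.6-\frac{0.12}{e^\lambda-0.8}\le0.492+1.374\lambda.$$
The last step bounds the convex function $0.12/(e^\lambda-0.8)$ below by its tangent at $\lambda=\ln1.3$, which is at least $0.4037-0.624\lambda$.

*Lower bound.* Take a low best response of $v$. Its payment is at least $P(q_m)-c(v_m-t_0)$. Put $n=(q_m(1-q_m))^{-1/2}$, so that $n^2=\sigma v_m=\sigma+v_m$. By (5),
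$$C(v)-P(q_m)\ge vy_0+\frac{c\sigma}{y_0}-c(\sigma+v_m)\ge2n\sqrt{ck}-cn^2.$$
Lemma 4.7 gives $q_m>1/3$, and $v>c\sigma$ gives $q_m<k/(k+c)$. Thus
$$2\le n\le\max\{3/\sqrt2,\ (k+c)/\sqrt{ck}\}.$$
The bound is concave in $n$, so it is at least the smallest of
$$4\sqrt{ck}-4c,\qquad 3\sqrt{2ck}-4.5c,\qquad k-c^2/k.$$
Each of these is convex in $\lambda\ge0$. Their tangents at $\lambda=0$ are at least $0.64+1.59\lambda$, $0.52+1.69\lambda$ and $0.59+1.4\lambda$ respectively. So $C(v)-P(q_m)\ge0.52+1.4\lambda$, a contradiction. ∎

*Proof of Theorem 4.1.* By Lemma 4.6 we may assume $w\ge v_m$. Lemmas 4.8 and 4.9 give $R(q)\ge\gamma$ whenever $q\le q_m$ and $v(q)\le w$. Since $R(q)\le qw$ for such $q$, the value $w$ lies strictly below the top of the support. So (4) applies with $\hat q=\Pr[v\ge w]>0$.

If $w\le c\sigma$, then $C(w)=w$, so $\Pi\ge w$ almost surely. Now (4) and Lemma 4.8 give $\mathrm{Rev}\ge\gamma$.

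Suppose $w>c\sigma$. On $[v_m,w]$ the function $\rho$ decreases from $1$ to $R(\hat q)$, so
$$\rho(\min\{\Pi,w\})\ge R(\hat q)\,\rho(\min\{\Pi,v_m\}).$$
Since $C=C_{\rm lo}$ on $[0,v_m]$, Lemma 4.3 applies with $K=C_0$. Together with (4) and Lemmas 4.5(a), 4.7 and 4.9, this gives
$$\mathrm{Rev}\ge R(\hat q)\big(\sigma N(T)-\tfrac3{16}q_m\big)\ge0.8\cdot0.792>\gamma.\qquad∎$$

## 5 Prior-independent Approximation Lower Bound

**Theorem 5.1.** *Over all mechanisms,*
$$\beta(\mathrm{regular})\ge\tfrac23+\tfrac12\ln3>1.2159,\qquad \beta(\mathrm{MHR})>1.208,\qquad \beta(\mathrm{uniform})=\tfrac87.$$

As in FHL, point masses count as uniform distributions. An agent with a point-mass prior knows the sample, and this limits how cheap any action can be.

**Lemma 5.2.** *Let $F$ be supported in $(0,h]$, and suppose $\rho(p)\le B(h-p)$ on $[0,h]$. If $\mathcal D$ contains $F$ and all point masses, then $\beta(\mathcal D)\ge(\mu+\mathrm{OPT}/B)/h$.*

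*Proof.* Suppose a mechanism earns an $\eta$ fraction of the optimal revenue throughout $\mathcal D$. Under the point mass at $s$, the agent's utility is at most $(1-\eta)s$. So every action $(\tilde x,\tilde p)$ satisfies $s\tilde x(s)-\tilde p(s)\le(1-\eta)s$. For $s\le h$ this implies $h\tilde x(s)-\tilde p(s)\le h-\eta s$.

Averaging over $s\sim F$ gives $U(h)\le h-\eta\mu$. By (1),
$$\eta\,\mathrm{OPT}\le\mathbf E\rho(\Pi)\le B\,\mathbf E(h-\Pi)^+=B\,U(h)\le B(h-\eta\mu).\qquad∎$$

*Proof of Theorem 5.1.* Each of the three instances below has support starting at $1$ and has $\mathrm{OPT}=1$.

*Regular.* Take $S(u)=(3/u-1)/2$ on $[1,3]$. Then $R(q)=3q/(1+2q)$ is concave and $\mu=\frac32\ln3$. Apply Lemma 5.2 with $h=3$ and $B=\frac12$.

*MHR.* Let $B=e^{-1/2}$ and $h=\frac83$. Take $S(u)=e^{-3(u-1)/2}$ on $[1,\frac43]$ and $S(u)=B(h/u-1)$ on $[\frac43,h]$. The hazard rate is $\frac32$ on the first interval and increases from $\frac32$ on the second. The function $\rho$ is concave on $[0,h]$ and equals $B(h-p)$ on $[\frac43,h]$. Finally,
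$$\mu=1+\tfrac23(1-B)+B\big(\tfrac83\ln2-\tfrac43\big)=1.5747\ldots,$$
so the lemma gives $1.2087\ldots$

*Uniform.* For the uniform distribution on $[1,\frac53]$, the tangent at $p=\frac76$ gives $\rho(p)\le\frac{49}{24}-p$. With $\mu=\frac43$, the lemma gives $\frac87$.

For the matching upper bound, let the agent buy the item for $\frac78s$ before seeing $s$. This posts the price $p=\frac78\mu$. Consider the uniform distribution on $[1,b]$ with $b\le2$. If $p\le1$, the revenue is $p\ge\frac78$. Otherwise it is
$$\frac{p(b-p)}{b-1}=\frac78+\frac{7(3b-5)^2}{256(b-1)}\ge\frac78.$$
For the uniform distribution on $[a,1]$ with $a\le\frac12$, we have $a\le p$ and $p\in[\frac7{16},\frac{21}{32}]$. The fraction earned is $4p(1-p)>\frac78$. These cases, with point masses, cover all uniform distributions up to scaling. ∎

## 6 Irregular Distributions

Let $\mathcal B_H$ be the class of all distributions on $[1,H]$. Let $\mathcal P_H\supseteq\mathcal B_H$ be the class of all distributions supported in $[0,H\mu]$, where $\mu$ is the distribution's own mean. Write $L=\ln H$, and let $A=2.146\ldots$ be the positive root of $A=1+\ln(1+A)$.

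**Theorem 6.1.** *As $H\to\infty$,*
$$\big(\tfrac14-o(1)\big)L\le\beta(\mathcal B_H)\le\beta(\mathcal P_H)\le\big(\tfrac1A+o(1)\big)L.$$
*For truthful mechanisms, $\beta_{\rm tr}(\mathcal B_H)=(1+o(1))L$ and $H\le\beta_{\rm tr}(\mathcal P_H)\le2H$.*

The theorem is the combination of the next three lemmas.

**Lemma 6.2.** *Some mechanism earns $(A-o(1))\,\mathrm{OPT}/L$ on $\mathcal P_H$.*

*Proof.* Put $\varepsilon=L^{-1/2}$, $M=e^{A/\varepsilon}$ and $n=\ln(HM^3)=(1+o(1))L$. Define
$$G_0(z)=\begin{cases}z,&z\le1/A,\\ A-(1+z)\ln(1+1/z),&z\ge1/A,\end{cases}\qquad G(z)=G_0(z)+\varepsilon\ln(1+z).$$
For $z\ge1/A$ we have $G_0'(z)=1/z-\ln(1+1/z)$. By the choice of $A$, the function $G$ is continuously differentiable, increasing and concave, with $G'\le1+\varepsilon$. Also
$$G(z)-zG'(z)\ge\big(A-1-\ln(1+1/z)\big)^+.\tag{7}$$

*The mechanism.* The agent opts out, or chooses $k\in[1/M,HM^2]$ and reports a survival function $\hat S$. She wins with probability $\ln(Mk)/n$ and pays
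$$\frac1n\int_0^\infty\Big[G(k\hat S(u))+kG'(k\hat S(u))\big(\mathbf 1\{s>u\}-\hat S(u)\big)\Big]du\ \ge\ 0.$$
By concavity, reporting $\hat S=S$ minimizes the expected payment. The minimum is $\Psi(k)/n$, where $\Psi(k)=\int_0^\infty G(kS(u))\,du\le2k\mu$.

Let $p$ be a monopoly price and $q=\Pr[v\ge p]$. Since $S(u)\le\min\{1,\mathrm{OPT}/u\}$, we have $\mu/\mathrm{OPT}\le1+L+\ln(\mu/\mathrm{OPT})$. Hence $\mu\le2(1+L)\mathrm{OPT}$. For large $H$ it follows that $p>2e\mu/M$ and $q>1/(HM)$.

Let $u^*=\inf\{u:S(u)\le1/(HM)\}$. Then $u^*\ge p$ and $\mathbf E(v-u^*)^+\le\mu/M$. Put $\kappa=(A-(1+\varepsilon)\mu/\mathrm{OPT})^+\le A-1$. We claim that every $v>2e\mu/M$ participates and chooses $k$ with
$$\Psi(k)\ge\min\{v,u^*\}+\kappa p\,\mathbf 1\{v\ge p\}.\tag{8}$$

Such a value has positive utility at $k=e/M$, so it participates with $k>1/M$. If $k=HM^2$, then $\Psi(k)\ge\varepsilon u^*\ln M=Au^*$, which implies (8).

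Otherwise the first-order condition is $v=\int kS\,G'(kS)\,du$. It gives
$$\Psi(k)=v+\int\big[G(kS)-kS\,G'(kS)\big]du\ge v.$$
Suppose also $v\ge p$, and let $z=kq$. For $u<p$ we have $kS(u)\ge z$. For $z'\ge z$, concavity gives $z'G'(z')\le zG'(z)+(1+\varepsilon)(z'-z)$. So the first-order condition implies
$$1\le zG'(z)+(1+\varepsilon)\,z\,(\mu/\mathrm{OPT}-1).$$
If $z<1/A$, this forces $\kappa=0$. If $z\ge1/A$, it gives $1+\ln(1+1/z)\le(1+\varepsilon)\mu/\mathrm{OPT}$. Then (7) shows that $G(kS)-kS\,G'(kS)\ge\kappa$ on $[0,p)$. This proves (8).

Taking expectations in (8),
$$n\,\mathrm{Rev}\ge(1-7/M)\mu+\big(A\,\mathrm{OPT}-(1+\varepsilon)\mu\big)^+\ge\frac{1-7/M}{1+\varepsilon}\,A\,\mathrm{OPT}.\qquad∎$$

**Lemma 6.3.** *If a mechanism earns an $\eta$ fraction of the optimal revenue on $\mathcal B_H$, then $\eta\le(4+o(1))/L$.*

*Proof.* Let $t_0=L\sqrt H$ and $t_1=H/L^2$. For $t\in[t_0,H]$, let $F_t$ have $\Pr[v\ge u]=H/u^2$ for $u\in[t,H]$, with the remaining mass at $1$. Let $U_t$ be the agent's utility under $F_t$, and put $a(t)=U_t(t)/t\in[0,1]$.

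For $u\ge t$, the distributions $F_u$ and $F_t$ differ by at most $L^{-2}$ in total variation, and $F_u\le(1+2L^{-2})F_t$ as measures. The best response of value $u$ under $F_t$ has expected payment at most $u$. Using that action under $F_u$ shows that
$$U_t(u)/u\le a(u)+3L^{-2}.$$

For $t\le t_1$, the optimal revenue of $F_t$ is $H/t\ge L^2$. Each of the two atoms contributes at most $1$ to the revenue. The payment of value $u$ is $u^2(U_t(u)/u)'$, and the density on $(t,H)$ is $2H/u^3$. Integrating by parts and dividing by $H/t$ gives
$$\eta\le-2a(t)+2t\int_t^H\frac{a(u)}{u^2}\,du+\frac{10}{L^2}.$$
Now integrate against $dt/t$ over $[t_0,t_1]$ and exchange the order of integration. For $u\le t_1$ the coefficient of $a(u)$ is nonpositive. The remaining terms total at most $2t_1\int_{t_1}^\infty u^{-2}du=2$. Thus $(\eta-10L^{-2})(L/2-3\ln L)\le2$. ∎

**Lemma 6.4.** *We have $\beta_{\rm tr}(\mathcal B_H)=(1+o(1))L$ and $H\le\beta_{\rm tr}(\mathcal P_H)\le2H$.*

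*Proof.* Let $p_s(h)$ be the payment of value $h$ at sample $s$ in a truthful mechanism that earns an $\eta$ fraction. It arises from a random price, so $\int_0^\infty p_s(h)h^{-2}dh\le1$.

For $\mathcal B_H$, put mass $L^{-2}$ at $h\in[L^4,H]$ and the rest at $1$. Then $\eta\le p_1(h)/h+2L^{-2}$. Integrating against $dh/h$ gives $(\eta-2L^{-2})(L-4\ln L)\le1$. Conversely, take a price with mass $1/(1+L)$ at $1$ and density $1/((1+L)p)$ on $(1,H]$. It earns $\mu/(1+L)\ge\mathrm{OPT}/(1+L)$.

For $\mathcal P_H$, put mass $1/H$ at $h>0$ and the rest at $0$. Then $\eta\le p_0(h)/h+1/H$. Since $\inf_hp_0(h)/h=0$, we get $\eta\le1/H$. Conversely, posting the sample earns at least $\frac12\mathbf E\min\{s,v\}=\frac12\int S^2$. By Cauchy–Schwarz this is at least $\mu/(2H)\ge\mathrm{OPT}/(2H)$. ∎

## 7 Revelation Gap

A *multiplicative* mechanism posts the price $\xi s$, where $\xi$ is random and independent of $s$. We use two earlier results.

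**Theorem 7.1** (Allouah and Besbes, 2019; Allouah, Bahamou and Besbes, 2022). *The optimal ratio of multiplicative mechanisms lies in $[1.957,1.996]$ for regular distributions and in $[1.543,1.553]$ for MHR distributions.*

**Theorem 7.2** (Tang, Tao and Wang, 2026; computer-assisted). *Some mechanism earns $0.791\cdot\mathrm{OPT}$ on every MHR distribution.*

FHL apply Theorem 7.1 by assuming that truthful mechanisms are scale-invariant. The classical averaging argument for invariant decision problems removes the assumption.

**Lemma 7.3.** *On regular distributions, and on MHR distributions, $\beta_{\rm tr}$ equals the optimal ratio of multiplicative mechanisms.*

*Proof.* Let a truthful mechanism earn an $\eta$ fraction on the class. At sample $s>0$ it posts $\xi s$, where $\xi$ has some law $\nu_s$ on $[0,\infty]$. Let $\nu^n=\frac1{2n}\int_{-n}^n\nu_{e^\tau}\,d\tau$, and let $\nu$ be a weak subsequential limit.

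Fix $F$ in the class with bounded support. Applying the guarantee to $F$ scaled by $e^\tau$ gives
$$\eta\,\mathrm{OPT}\le\mathbf E_s\int\rho(\xi s)\,\nu_{e^\tau s}(d\xi).$$
Average over $\tau\in[-n,n]$. For each $s$, the averaged law is within $|\ln s|/n$ of $\nu^n$ in total variation. The function $\xi\mapsto\mathbf E_s\rho(\xi s)$ is bounded and upper semicontinuous on $[0,\infty]$. Passing to the limit gives $\eta\,\mathrm{OPT}\le\int\mathbf E_s\rho(\xi s)\,\nu(d\xi)$.

For unbounded $F$, apply this to the law of $\min\{v,h\}$, which is in the same class. Truncation raises the revenue of $\nu$ by at most $\mathrm{OPT}\cdot S(h)$, and the truncated optimum tends to $\mathrm{OPT}$ as $h\to\infty$. So the multiplicative mechanism with law $\nu$ also earns an $\eta$ fraction. ∎

Combining this lemma with Theorems 4.1, 5.1, 6.1, 7.1 and 7.2 gives the following.

**Corollary 7.4.** *Without any invariance assumption, the revelation gap is*

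1. *in $[1.237,1.642]$ for regular distributions;*
2. *in $[1.220,1.286]$ for MHR distributions;*
3. *in $[A-o(1),\,4+o(1)]$ for $\mathcal B_H$;*
4. *between $(A-o(1))H/\ln H$ and $(8+o(1))H/\ln H$ for $\mathcal P_H$.*

Item 4 gives the superconstant gap that FHL asked for, in the model they proposed. Item 3 shows that the gap stays bounded when the seller knows the range of values.

## A Numerical Analysis

We prove Lemma 4.5. Write $q=q_m=1/(1+T)$ and $u_0=\alpha^2/c=0.8858\ldots$ For $u\le u_0$,
$$C_0(u)=u-\big((\sqrt u-\sqrt c)^+\big)^2\ge u-0.021.$$
For $u\ge u_0$,
$$C_0(u)=\alpha\Big(1+\ln\frac u\alpha\Big)-\delta,\qquad \gamma-N(u)=\alpha\Big(\ln\Big(1+\frac1u\Big)-\frac1{1+u}\Big)\le\frac{\alpha}{2u(1+u)}.\tag{9}$$
The last inequality follows by comparing derivatives, as both sides vanish at infinity.

**Part (a).** The quantity $\sigma N(T)$ is the average of $\Lambda$ over $[0,T]$ with weight $(1+u)^{-2}$. So it is nonincreasing in $T$. It equals $1$ for $T\le c$. By (9), it exceeds $0.915$ at $T=\frac32$ and $0.867$ at $T=2$.

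On the ranges $(0,c]$, $[c,\frac32]$ and $[\frac32,2]$, the term $\frac3{16}q$ is at most $0.188$, $0.115$ and $0.075$ respectively. The difference is at least $0.792$ in each case.

**Part (b).** We have $\Lambda(u)\ge\alpha/(1+u)$ for all $u$. Hence $C_0(T)\ge\alpha\ln(1+T)\ge P_0(q)$, and $\Lambda>Y$ on $[0,T]$. So the equation
$$C_0(p)=P_0(q)+pY$$
has at most one root $p\in[0,T]$. It has one for $Y=0$, and the root increases with $Y$. When the root exists,
$$\Phi(Y)=N(p)+Y\big(\rho_0(T)-\rho_0(p)\big),\qquad \Phi'(Y)=1-q-\rho_0(p)^2.\tag{10}$$
When it does not exist, $\Phi(Y)=N(T)$.

*Step 1: $Y=0$.* View $p$ as an increasing function of $T$, and let $E(T)=N(p)-\gamma T/(1+T)$. This vanishes at $T=0$ and as $T\to\infty$. Its derivative has the sign of $\pi(q)-\gamma(1+p)^2$. We show that this sign is first positive and then negative, so that $E\ge0$.

- If $q\ge c/\alpha$, then $\pi(q)=c(1+T)^2>\gamma(1+p)^2$.
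- If $q\le c/\alpha$ and $p\le u_0$, then $\pi(q)=\alpha(1+T)$, and (3) gives $\alpha\ln(1+T)=C_0(p)+\delta\ge p-0.012$. The function $p/\alpha-2\ln(1+p)$ is minimized at $p=\frac12$, where it exceeds $-0.145$. Also $\ln(\alpha/\gamma)>0.170$. Thus
$$\ln\frac{\pi(q)}{\gamma(1+p)^2}>0.170-0.016-0.145>0.$$
- If $p\ge u_0$, then (3) and (9) give $\pi(q)=ep$. The concave quadratic $ep-\gamma(1+p)^2$ is positive at $u_0$, so it changes sign once beyond $u_0$.

Therefore $\sigma\Phi(0)\ge\gamma$.

*Step 2: $T\ge6$.* For $Y=0$ the root is $p=\alpha/(eq)$. Since $\Phi$ is nondecreasing in $Y$, (9) gives
$$\Phi(Y)\ge\gamma-\frac{e^2q^2}{2(\alpha+eq)}.$$
As $\frac25Y\le\frac3{16}q$, it suffices to show that
$$\frac{e^2q}{2(\alpha+eq)}+\frac3{16}(1-q)\le\gamma.$$
The left side increases on $[0,\frac17]$ and is below $0.625$ at $q=\frac17$.

*Step 3: $T\le6$.* Suppose the root exists and satisfies $\rho_0(p)^2\le\frac35(1-q)$. The same then holds for every smaller $Y$. By (10), $\sigma\Phi(Y)-\frac25Y\ge\sigma\Phi(0)\ge\gamma$.

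Let $T\le\frac32$. If there is no root, part (a) applies. Otherwise $\rho_0(p)^2\le(1-q)^2\le\frac35(1-q)$, as required.

Let $\frac32\le T\le6$, so that $q\in[\frac17,\frac25]$. Put $u=0.36/q\in[u_0,T]$. By (3) and (9),
$$C_0(u)-P_0(q)=\alpha(1+\ln0.48)>0.19>uY.$$
So the root exists and $p\le u$. It remains to check that
$$\Big(\frac{0.36}{0.36+q}\Big)^2\le\frac35(1-q).$$
The left side is convex in $q$, so the endpoints suffice. At $q=\frac17$ the two sides are $0.5125\ldots$ and $0.5142\ldots$ At $q=\frac25$ they are $0.224\ldots$ and $0.36$. ∎
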